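\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathrm U}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tH}{\widetilde H}

\begin{document}

\title[Isomorphisms of classical groups without $1/2$]{Isomorphisms of Classical Groups of Witt Index $\geq5$\\ over Associative Rings without $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G35, 20H25, 16W10}
\keywords{Unitary groups, Form rings, Isomorphisms}

\begin{abstract}
We describe the abstract isomorphisms of linear, symplectic, orthogonal, unitary and odd unitary groups of Witt index at least $5$ over associative rings in which $2$ or $3$ is invertible. This covers all algebras over fields and over commutative local rings, including noncommutative rings of characteristic $2$. Only one of the two groups has to be isotropic, and the forms may be degenerate. Every isomorphism carries root subgroups onto root subgroups and comes from an isomorphism of their coordinates. For nonsingular quadratic modules it is induced, on the elementary subgroup, by a ring isomorphism respecting the involution and the form parameter. The bound $5$ is sharp.
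\end{abstract}

\maketitle

\section{Introduction}

This paper treats the isomorphism problem for classical groups over associative rings. We solve it, on the elementary subgroup, in Witt index at least $5$ for all algebras over fields and over commutative local rings, in every characteristic.

\medskip
\noindent\textbf{Motivation.}
The problem asks whether the group law alone remembers the coefficient ring and the form. For classical groups over division rings and domains, see Hahn and O'Meara~\cite{HO}. Over commutative rings with $1/2$, Bunina and Makadiya have determined the automorphisms of the twisted Chevalley groups, first over local rings (see~\cite{BM1} for type ${}^2D_\ell$) and then in general~\cite{BM2}. Gvozdevsky~\cite{Gv} has described the isomorphisms of a large class of isotropic adjoint groups. These proofs start from residue fields, which a general associative ring does not have.

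For associative rings with $1/2$, the isomorphisms of general linear groups were found by Golubchik and Mikhalev~\cite{GM1} and by Zelmanov~\cite{Z}. Golubchik~\cite{Go} then removed the assumption on $2$ in degree at least $4$.

\medskip
\noindent\textbf{The unitary case.}
For groups defined by forms, the theorems of Golubchik and Mikhalev~\cite{GM2}, Zelmanov~\cite{Z} and Ismagilova~\cite{I} all require $1/2$. This leaves out the rings for which Bak~\cite{Bak} introduced form parameters. Without $1/2$, an involution no longer determines the quadratic form. Moreover, some isomorphisms are not semilinear at all, such as $\mathrm O_{2n+1}(k)\cong\mathrm{Sp}_{2n}(k)$ for a perfect field $k$ of characteristic $2$. To our knowledge, no isomorphism theorem has been available for Bak's unitary groups, or for Petrov's odd unitary groups~\cite{Pe}, over general noncommutative rings of characteristic $2$.

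\medskip
\noindent\textbf{Main results.}
Let $P$ and $P'$ be nonsingular quadratic modules over form rings $(R,\Lambda)$ and $(R',\Lambda')$, of Witt indices at least $5$ and at least $2$. Suppose that $2$ or $3$ is invertible in $R'$. We prove that every isomorphism $\U(P)\to\U(P')$ agrees on the elementary subgroup with a unique ring isomorphism
\[
 \End_R(P)\longrightarrow\End_{R'}(P')
\]
that respects the involutions and the form parameters. Thus the two groups are isomorphic exactly when such a ring isomorphism exists. The same holds for the projective groups, and there is an analogous criterion for elementary equivalence (Theorem~\ref{MT3}).

This follows from a more general statement (Theorem~\ref{MT1}). There the first group is any odd unitary group with five hyperbolic pairs, over any ring. The second is any normal subgroup of any odd unitary group over a ring with $1/2$ or $1/3$. Both may be taken modulo central scalars. The second group is not assumed to be isotropic. We construct hyperbolic pairs for it and show that the isomorphism matches the two systems of root subgroups, together with their coordinates. The statement includes isomorphisms such as $\mathrm O_{2n+1}(k)\cong\mathrm{Sp}_{2n}(k)$. It also holds for all rings of positive characteristic, and for rings with $1/p$ when the Witt index is at least $\max(5,2p)$.

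Theorem~\ref{MT1} is false in Witt index $4$, and false without an invertibility hypothesis; see the end of Section~\ref{sec:MT}. We do not classify isomorphisms in Witt index at most $4$, and we claim nothing for rings such as $\Z$.

\medskip
\noindent\textbf{Main ideas of the proof.}
The first group contains an image of $\SL_n(\Z)$. The isomorphism turns this into a projective representation $\rho$ in a ring $B$ about which almost nothing is known. The main task is to show that $\rho$ is built from the natural representation, its dual and the trivial one.

If a self-adjoint idempotent $\pi\in B$ commutes with a unitary element $g$, then $1-\pi+\pi g$ is again unitary, and it also preserves the quadratic form. We pull such elements back to the first group and show that certain commutators of them are supported on two hyperbolic pairs. They therefore commute with everything supported on the other pairs. Taking for $\pi$ the idempotents attached to elements of finite order, we obtain quadratic relations among the elements $\rho(x_{ij})-1$. These relations produce matrix units in $B$. The root subgroups are then recognized by commutator conditions that read the same in both groups.

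Cutting units along the idempotents of involutions, and extracting matrix units from the images of transvections, are ideas from the associative theory with $1/2$~\cite{GM1,GM2,Z}. Elements of order $3$ replace involutions in the work of Petechuk~\cite{Pt} and Golubchik~\cite{Go} on linear groups. The language of odd form rings is Voronetsky's~\cite{V1,V2}. What we add is the support argument of Section~\ref{sec:blocks}, which is independent of the characteristic and needs no transvections in the second group, and the resulting treatment of arbitrary form parameters.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:MT} defines the groups and states the theorems. Section~\ref{sec:red} divides the proof of Theorem~\ref{MT1} into four steps, which are carried out in Sections~\ref{sec:blocks}--\ref{sec:ring}. The last section also proves the other two theorems.

\section{The Group $\U(A,\Delta)$ and the Main Theorems}\label{sec:MT}

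Rings are associative with $1$, and $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Odd form rings}
Let $A$ be a ring with an involution $*$. Make $A\times A$ a group, with a right action of the multiplicative monoid of $A$, by
\[
 (x,y)\oplus(x',y')=(x+x',\,y-x^*x'+y'),\qquad (x,y)\cdot a=(xa,\,a^*ya).
\]
An \emph{odd form parameter} is a subgroup $\Delta$, stable under this action, that lies between
\[
 \Delta_{\min}=\{(0,a-a^*)\mid a\in A\}\quad\text{and}\quad
 \Delta_{\max}=\{(x,y)\mid y+x^*x+y^*=0\}.
\]
We call $(A,\Delta)$ an \emph{odd form ring}; it is a special unital odd form ring in the sense of~\cite{V2}. It is \emph{even} if $(1,h)\in\Delta$ for some $h$. The inverse of $(x,y)\in\Delta$ is $\ominus(x,y)=(-x,y^*)$. The subgroup $\Delta_{\min}$ is central, and
\begin{equation}\label{eq:add}
 \xi\cdot(a+b)\equiv\xi\cdot a\oplus\xi\cdot b\pmod{\Delta_{\min}}\qquad(\xi\in\Delta).
\end{equation}
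Put $\gamma(g)=(g-1,g^*-1)$. The \emph{unitary group} is
\[
 \U(A,\Delta)=\{g\in A^\times\mid g^*=g^{-1},\ \gamma(g)\in\Delta\}.
\]
It is a group because $\gamma(gh)=\gamma(g)\cdot h\oplus\gamma(h)$.

\subsection{Frames and root elements}
A \emph{frame of rank $n$} is a family $\mathbf e=(e_{ij})_{1\le i,j\le n}$ in $A$ such that
\[
 e_{ij}e_{kl}=\delta_{jk}e_{il},\qquad e_{ij}e_{kl}^*=e_{kl}^*e_{ij}=0,\qquad
 (e_{ii},0),\ (e_{ii}^*,0)\in\Delta.
\]
This is a free orthogonal hyperbolic family of~\cite{V2}. Put $e_{-i,-j}=e_{ji}^*$, so that $e_{ij}$ is defined whenever $i$ and $j$ have the same sign. Further put
\[
 e_i=e_{ii},\qquad e=\sum_{0<|i|\le n}e_i,\qquad e_0=1-e,\qquad A_{rs}=e_rAe_s.
\]
Thus $A=\bigoplus A_{rs}$ and $A_{rs}^*=A_{-s,-r}$. The frame is \emph{full} if $AeA=A$. The indices $i,j,k,l$ are always nonzero.

Let $\Delta_j=\Delta\cap(A_{0j}\times A_{-j,j})$. The root elements are
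\begin{align*}
 T_{ij}(a)&=1+a-a^* &&(i\ne\pm j,\ a\in A_{ij}),\\
 T_j(x,y)&=1+x+y-x^* &&((x,y)\in\Delta_j).
\end{align*}
They lie in $\U(A,\Delta)$, because modulo $\Delta_{\min}$ we have
\begin{equation}\label{eq:gamma}
 \gamma(T_{ij}(a))\equiv(a,0)\oplus(-a^*,0),\qquad
 \gamma(T_j(x,y))\equiv(x,y)\oplus(y,0)\oplus(-x^*,0),
\end{equation}
and $(b,0)=(e_i,0)\cdot b\in\Delta$ for all $b\in e_iA$. The maps $T_{ij}$ and $T_j$ are injective homomorphisms. Their images $X_{ij}$ and $X_j$ are the \emph{root subgroups}, and they generate the \emph{elementary subgroup} $E(\mathbf e)$. Direct multiplication gives $T_{ij}(a)=T_{-j,-i}(-a^*)$ and
\begin{align}
 [T_{ij}(a),T_{jk}(b)]&=T_{ik}(ab)&&(|i|,|j|,|k|\text{ distinct}),\label{R1}\\
 [T_j(x_1,y_1),T_k(x_2,y_2)]&=T_{-j,k}(-x_1^*x_2)&&(j\ne\pm k),\label{R2}\\
 [T_k(x,y),T_{kj}(a)]&=T_{-k,j}(ya)\,T_j(xa,a^*y^*a)&&(j\ne\pm k).\label{R3}
\end{align}
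Let $k$ have the same sign as $j$, with $|k|\notin\{|i|,|j|\}$. Then these relations give
\begin{equation}\label{eq:gen}
 X_{ij}\subseteq[X_{ik},T_{kj}(e_{kj})],\qquad
 X_j\subseteq X_{-k,j}\,[X_k,T_{kj}(e_{kj})],
\end{equation}
where the brackets denote sets of commutators. In particular, $E(\mathbf e)$ is perfect for $n\ge3$.

Set $Q_j=(1-e_j)Ae_j+e_{-j}A(1-e_{-j})$. Then $Q_j^*=Q_j$ and $Q_jQ_j\subseteq A_{-j,j}\subseteq Q_j$. Hence
\[
 V_j=\U(A,\Delta)\cap(1+Q_j)
\]
is a group.

\begin{lemma}\label{lem:V}
\begin{enumerate}
\item $X_{ij}=V_j\cap V_{-i}$ for $i\ne\pm j$.
\item $X_j$ consists of the elements of $V_j$ that commute with all $e_l$, $l\neq\pm j$.
\item If an element of $V_j$ and an element of $V_k$ differ by a central factor of $A$, they are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q_j\cap Q_{-i}=A_{ij}\oplus A_{-j,-i}$. If $1+a+a'$ is unitary with $a\in A_{ij}$ and $a'\in A_{-j,-i}$, then $a'=-a^*$. This proves (1).

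An element as in (2) has the form $1+x+y+x'$, with $x\in A_{0j}$, $y\in A_{-j,j}$ and $x'\in A_{-j,0}$. Unitarity gives $x'=-x^*$, and then \eqref{eq:gamma} gives $(x,y)\in\Delta$. The converse inclusion is clear.

For (3), note that $\sum_re_rge_r=1$ for every $g\in1+Q_j$, while $\sum_re_r\lambda ge_r=\lambda$ for central $\lambda$.
\end{proof}

\subsection{Quadratic modules and other examples}\label{sub:ex}
Let $(R,\Lambda)$ be a form ring with central symmetry $\lambda$, as in~\cite{Bak}. A \emph{nonsingular quadratic module} is a finitely generated projective right $R$-module $P$ with a sesquilinear form $\beta$ such that the hermitian form
\[
 \langle m,m'\rangle=\beta(m,m')+\lambda\overline{\beta(m',m)}
\]
is nonsingular. Its quadratic form is $\beta(m,m)\bmod\Lambda$, and $\U(P)$ is the group preserving both forms.

Give $A=\End_R(P)$ the adjoint involution and write $\beta(m,m')=\langle m,bm'\rangle$, so that $b+b^*=1$. Put
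\begin{align*}
 \Lambda_P&=\{y\in A\mid y^*=-y,\ \langle m,ym\rangle\in\Lambda\text{ for all }m\in P\},\\
 \Delta_P&=\{(x,y)\mid y+x^*bx\in\Lambda_P\}.
\end{align*}
Then $(A,\Delta_P)$ is an odd form ring, and it is even since $(1,-b)\in\Delta_P$. A unitary $g$ satisfies $\gamma(g)\in\Delta_P$ if and only if $g^*bg-b\in\Lambda_P$. Hence $\U(A,\Delta_P)=\U(P)$.

We say that $P$ has \emph{Witt index at least $n$} if it has the hyperbolic module on $R^n$ as an orthogonal summand. The matrix units of that copy of $R^n$ form a frame of rank $n$. This frame is full because $P$ is a direct summand of a free module of finite rank.

The ring $A_0\times A_0^{\mathrm{op}}$, with the exchange involution and $\Delta_{\max}$, is even and has unitary group $A_0^\times$. Thus linear groups are included. Petrov's odd unitary groups, whose forms may be degenerate, are also of the form $\U(A,\Delta)$; see~\cite{V1} and~\cite[Section~2]{V2}. Finally, the twisted group $\mathrm{SO}_{2\ell}(R)^\sigma$ of~\cite{BM1} is normal in $\U(M_{2\ell}(R)^\sigma,\Delta_{\max})$, and this odd form ring has a frame of rank $\ell-1$.

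\subsection{The main theorems}
A \emph{classical group} over $(A,\Delta)$ is a quotient $G=\tG/Z_G$, where
\[
 \tG\le A^\times,\qquad[\tG,\tG]\le\U(A,\Delta),
\]
and $Z_G$ is a subgroup of $\tG$ consisting of central elements of $A$. We write $\bar g$ for the class of $g\in\tG$. This covers unitary groups, their subgroups, groups of similitudes, and the projective versions of all of these.

We use the following condition on a ring with involution.
\begin{enumerate}
\item[$(\mathrm I_n)$] The ring is a finite product of rings with involution, in each of which some prime $p\le\max(3,n/2)$ is invertible.
\end{enumerate}
It holds, for every $n$, for algebras over a field or a commutative local ring, and for rings of positive characteristic.

For a frame $\mathbf f$ in an odd form ring $(B,\Theta)$, we use the notation $f_i$, $f$, $B_{rs}$, $\Theta_j$, $T'_{ij}$, $T'_j$, $X'_{ij}$, $X'_j$, $Q'_j$, $V'_j$.

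\begin{thm}\label{MT1}
Let $(A,\Delta)$ be an odd form ring with a frame $\mathbf e$ of rank $n\ge5$, and let $G$ be a classical group over it with $E(\mathbf e)\le\tG$. Let $(B,\Theta)$ be an odd form ring such that $B$ satisfies $(\mathrm I_n)$, and let $H$ be a classical group over it such that $\U(B,\Theta)$ normalizes $\tH$.

For every isomorphism $\varphi\colon G\to H$ there exist a frame $\mathbf f$ of rank $n$ in $(B,\Theta)$ with $E(\mathbf f)\le\tH$, an isomorphism of rings with involution $\psi\colon eAe\to fBf$ with $\psi(e_{ij})=f_{ij}$, and group isomorphisms $\omega_j\colon\Delta_j\to\Theta_j$, such that
\[
 \varphi\bigl(\overline{T_{ij}(a)}\bigr)=\overline{T'_{ij}(\psi(a))},\qquad
 \varphi\bigl(\overline{T_j(\xi)}\bigr)=\overline{T'_j(\omega_j(\xi))}.
\]
These data are unique. If $(x',y')$ denotes the image of $(x,y)\in\Delta_j$ under $\omega_j$, then for all $j,k$, all $\xi=(x,y)\in\Delta_j$, $(x_1,y_1)\in\Delta_k$ and $a\in A_{jk}$,
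\begin{equation}\label{eq:comp}
 y'=\psi(y),\qquad x'^*x_1'=\psi(x^*x_1),\qquad\omega_k(\xi\cdot a)=\omega_j(\xi)\cdot\psi(a).
\end{equation}
\end{thm}

In general $x'$ is not a function of $x$, as the isomorphism $\mathrm{Sp}_{2n}(k)\to\mathrm O_{2n+1}(k)$ shows. For even odd form rings this cannot happen.

\begin{thm}\label{MT2}
In Theorem~\ref{MT1}, suppose that $(A,\Delta)$ and $(B,\Theta)$ are even and that $\mathbf e$ is full.
\begin{enumerate}
\item There is a central self-adjoint idempotent $o\in B$ such that $\psi$ extends to an isomorphism of odd form rings $(A,\Delta)\to(oB,\Theta\cdot o)$, and
\[
 \varphi(\bar g)=\overline{\psi(g)+1-o}\qquad(g\in E(\mathbf e)).
\]
\item If $(B,\Theta)$ has a full frame of rank at least $2$ whose elementary subgroup lies in $\tH$, then $o=1$. In this case, for every $g\in\tG$ that normalizes $E(\mathbf e)$, the class $\varphi(\bar g)$ is represented by a central multiple of $\psi(g)$.
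\end{enumerate}
\end{thm}

\begin{thm}\label{MT3}
Let $P$ and $P'$ be nonsingular quadratic modules over form rings $(R,\Lambda)$ and $(R',\Lambda')$, of Witt indices at least $n\ge5$ and at least $2$. Suppose that $R'$ satisfies $(\mathrm I_n)$.
\begin{enumerate}
\item Every isomorphism $\U(P)\to\U(P')$ is induced, on the elementary subgroup, by a unique isomorphism of odd form rings
\[
 (\End_R(P),\Delta_P)\longrightarrow(\End_{R'}(P'),\Delta_{P'}).
\]
The same holds for the quotients of the two groups by their central scalars.
\item The groups $\U(P)$ and $\U(P')$ are isomorphic if and only if these odd form rings are isomorphic. They are elementarily equivalent if and only if these odd form rings are elementarily equivalent.
\end{enumerate}
\end{thm}

In (2), the form parameter is regarded as a binary predicate. For an earlier criterion of elementary equivalence of unitary groups, see~\cite{BB}.

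\begin{rmk}\normalfont
Theorem~\ref{MT1} fails for $n=4$. Indeed, $\GL_4(\mathbb F_2)$ has a frame of rank $4$ and is isomorphic to the derived subgroup of $\mathrm O_6^+(\mathbb F_2)$. But $M_6(\mathbb F_2)$ does not contain eight nonzero orthogonal idempotents.

It also fails if $(\mathrm I_n)$ is dropped. Let $B=\Z[G]$ with $g^*=g^{-1}$. The coefficient of $1$ in $x^*x$ is the sum of the squares of the coefficients of $x$. Hence $\U(B,\Delta_{\max})/\{\pm1\}\cong G$, while $B$ has no nonzero frame.
\end{rmk}

\section{Reduction of the Main Theorem}\label{sec:red}

From now on the hypotheses of Theorem~\ref{MT1} are in force.

\subsection{The Steinberg group}
Let $\St=\St_n(\Z)$, with the usual generators $x_{ij}$, and put $w_{ij}=x_{ij}x_{ji}^{-1}x_{ij}$. For $L\subseteq\{1,\dots,n\}$, let $\St_L$ be the subgroup generated by the $x_{ij}$ with $i,j\in L$. Subgroups $\St_L$ on disjoint sets commute, and $\St_L$ is perfect if $|L|\ge3$. We use the following standard facts.
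\begin{enumerate}
\item[(S1)] Since $n\ge5$, every central extension of $\St$ splits \cite[proof of Theorem~5.10]{M}.
\item[(S2)] The kernel of $\St\to\SL_n(\Z)$ is central of order $2$ and is generated by any $w_{ij}^4$ \cite[Theorem~10.1]{M}. Conjugation by $w_{ij}$ permutes the elements $x_{kl}^{\pm1}$ in the same way as it permutes their matrices \cite[\S9]{M}. In particular, $w_{12}^2$ is central in $\St_{12}$.
\item[(S3)] Call $s\in\St$ \emph{admissible} if its matrix has an off-diagonal entry $\pm1$. If $|L|\ge3$, every admissible $s\in\St_L$ normally generates $\St_L$.
\end{enumerate}
For (S3), the matrix of $s$ is not scalar modulo any prime, so it normally generates $\SL_{|L|}(\Z)$ by Bass's description of normal subgroups~\cite[Theorem~4.2]{Bass}. Now use (S2) and the perfectness of $\St_L$.

We often use the following observation. If an element commutes with a perfect group modulo a central subgroup, then it commutes with it exactly, because the commutator defines a homomorphism to an abelian group.

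Suppose that $\St_L$ is mapped to the units of a ring, and let $z_{ij}+1$ be the image of $x_{ij}$. Expanding $x_{ik}x_{kj}=x_{ij}x_{kj}x_{ik}$ for distinct $i,j,k$ gives
\begin{equation}\label{eq:lie}
 z_{ij}z_{kj}=z_{ij}z_{ik}=0\quad\Longrightarrow\quad z_{ij}=z_{ik}z_{kj}-z_{kj}z_{ik}.
\end{equation}

\subsection{Compatible representatives}
The frame $\mathbf e$ defines a homomorphism $t\colon\St\to E(\mathbf e)$ with $t(x_{ij})=T_{ij}(e_{ij})$. If $s$ has matrix $(s_{ij})$, with inverse $(s^{ij})$, then
\[
 t(s)=e_0+\sum s_{ij}e_{ij}+\Bigl(\sum s^{ij}e_{ij}\Bigr)^*.
\]
For distinct $i,j,k$ we have $(t(x_{ik})-1)(t(x_{kj})-1)=e_{ij}$. Hence
\begin{equation}\label{eq:span}
 \text{if }|L|\ge3,\text{ the ring generated by }t(\St_L)\text{ contains }e_{\pm l}\text{ for all }l\in L.
\end{equation}

By (S1) and perfectness, there is a unique homomorphism $\rho\colon\St\to\tH$ with
\[
 \overline{\rho(s)}=\varphi\bigl(\overline{t(s)}\bigr)\qquad(s\in\St).
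\]
Its image lies in $[\tH,\tH]\le\U(B,\Theta)$. Put
\[
 K=\{3,\dots,n\},\qquad u=[x_{12},w_{12}],\qquad c=[u,x_{12}].
\]
On the first two coordinates, the matrices of $u$ and $c$ are
\[
 \begin{pmatrix}2&1\\1&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-1&5\\-1&4\end{pmatrix}.
\]
Thus $u-1$ is invertible on $\Z^2$, and $c$ is admissible.

\subsection{The four steps}
Theorem~\ref{MT1} is proved as follows.

\smallskip
\noindent\textbf{Step 1.} Show that $(\rho(h)-1)(\rho(c)-1)=0$ for all $h\in\St_K$.

\noindent\textbf{Step 2.} Find a frame $\mathbf f$ in $(B,\Theta)$ with $\rho(x_{ij})=T'_{ij}(f_{ij})$.

\noindent\textbf{Step 3.} Show that $\varphi$ maps each root subgroup of $\mathbf e$ onto the corresponding root subgroup of $\mathbf f$.

\noindent\textbf{Step 4.} Construct $\psi$ and verify \eqref{eq:comp}.

\smallskip
Condition $(\mathrm I_n)$ is used only in Step~1.

\section{The Images of Disjoint Blocks}\label{sec:blocks}

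\subsection{Support in the first group}
Put $\varepsilon=e_1+e_2+e_{-1}+e_{-2}$.

\begin{lemma}\label{lem:block}
Let $s\in\St_K$ be admissible. If $g\in\tG$ commutes with $t(u)$ and $t(s)$ modulo $Z_G$, then $g$ commutes with $\varepsilon$.
\end{lemma}

\begin{proof}
Write $gt(u)g^{-1}=\lambda t(u)$ and $gt(s)g^{-1}=\mu t(s)$ with $\lambda,\mu\in Z_G$. Conjugating the identity $(t(u)-1)(t(s)-1)=0$ by $g$ gives
\[
 (\lambda t(u)-1)(\mu t(s)-1)=0.
\]
Choose distinct $k,l\in K$ with $s_{kl}=\pm1$. Multiplying by $e_k$ on the left and $e_l$ on the right, we get $(\lambda-1)\mu e_{kl}=0$. Hence $\lambda e_i=e_i$ for all $i>0$. The commutator $\lambda$ is unitary, so the same holds for $i<0$. In particular, $\lambda\varepsilon=\varepsilon$.

The two off-diagonal blocks of the identity $gt(u)=\lambda t(u)g$ now read
\[
 (t(u)-1)\,\varepsilon g(1-\varepsilon)=0,\qquad(1-\varepsilon)g\varepsilon\,(t(u)-1)=0.
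\]
Since $t(u)-1$ is a unit of $\varepsilon A\varepsilon$, both $\varepsilon g(1-\varepsilon)$ and $(1-\varepsilon)g\varepsilon$ vanish.
\end{proof}

\subsection{Cutting along an idempotent}
Put $m=\rho(c)-1$. This element commutes with $\rho(\St_K)$ and with $\rho(w_{12}^2)$.

\begin{lemma}\label{lem:cut}
Let $s\in\St_K$ be admissible. Let $\pi\in B$ be a self-adjoint idempotent that commutes with $\rho(\St_{12})$ and with $\rho(s)$. Then
\[
 \bigl(\pi\rho(h)-\rho(h)\pi\bigr)m=0\qquad(h\in\St_K).
\]
\end{lemma}

\begin{proof}
For $a\in\St_{12}$, put $\theta(a)=1-\pi+\pi\rho(a)$. This element is unitary, and
\[
 \gamma(\theta(a))=\gamma(\rho(a))\cdot\pi\in\Theta.
\]
So $\theta$ is a homomorphism $\St_{12}\to\U(B,\Theta)$. It satisfies
\[
 [\theta(a),\rho(b)]=\theta([a,b])\qquad(a,b\in\St_{12}).
\]
Since $\U(B,\Theta)$ normalizes $\tH$, the element $\theta(u)=[\theta(x_{12}),\rho(w_{12})]$ belongs to $\tH$. Choose $g\in\tG$ with $\varphi(\bar g)=\overline{\theta(u)}$.

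The element $\theta(u)$ commutes with $\rho(u)$ and $\rho(s)$. As $\varphi$ is injective, Lemma~\ref{lem:block} applies and shows that $g$ commutes with $\varepsilon$. Since $t(x_{12})\in1+\varepsilon A\varepsilon$, it follows that
\[
 [g,t(x_{12})]\in1+\varepsilon A\varepsilon.
\]
This commutator therefore commutes with $t(\St_K)$. Its image under $\varphi$ is the class of
\[
 [\theta(u),\rho(x_{12})]=\theta(c)=1+\pi m.
\]
Hence $1+\pi m$ commutes with $\rho(\St_K)$ modulo $Z_H$. It commutes exactly, because $\St_K$ is perfect. Since $m$ also commutes with $\rho(\St_K)$, the lemma follows.
\end{proof}

\subsection{Proof of Step 1}

\begin{prop}\label{prop:sep}
We have $(\rho(h)-1)m=0$ for all $h\in\St_K$.
\end{prop}

\begin{proof}
It suffices to prove this in each factor $B_0$ of the decomposition in $(\mathrm I_n)$. Let $p\le\max(3,n/2)$ be a prime invertible in $B_0$. Let $\widetilde S\subseteq B_0$ be the subring generated by $1/p$ and by the components of $\rho(\St_K)$ and $\rho(w_{12}^2)$. Since $m$ commutes with $\widetilde S$, the set $\{a\in\widetilde S\mid am=0\}$ is a two-sided ideal. Let $S$ be the quotient of $\widetilde S$ by this ideal.

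We denote elements of $\St_K$, and $w_{12}^2$, by the same letters as their images in $S$. We must show that $\St_K$ has trivial image. The element $w_{12}^2$ is central in $S$. Every idempotent $\pi\in\widetilde S$ that satisfies the hypotheses of Lemma~\ref{lem:cut} also becomes central in $S$.

\smallskip
\emph{The case $p=2$.}
Put $w=w_{34}$, which is admissible. By (S2), we have $(w_{12}^2w^2)^2=1$ and $w^8=1$ in $\St$. So Lemma~\ref{lem:cut} applies, with $s=w$, to the idempotents
\[
 \tfrac12\bigl(1+\rho(w_{12}^2w^2)\bigr)\qquad\text{and}\qquad\tfrac18\sum_{i=0}^7\rho(w)^i
\]
of $B_0$. The first shows that $w^2$ is central in $S$. Since $w^2$ inverts $x_{35}$, we get $x_{35}^2=1$ in $S$, and by conjugation $x_{ij}^2=1$ for all $i,j\in K$. Then $w=x_{34}x_{43}x_{34}^{-1}$ in $S$, so $w^2=1$. The second idempotent now equals $(1+w)/2$, so $w$ is central. By (S3), the image of the perfect group $\St_K$ is abelian, hence trivial.

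\smallskip
\emph{Odd $p$: a common reduction.}
Let $s\in\St_K$ be admissible of order $p$. By Lemma~\ref{lem:cut}, the idempotent
\[
 \pi_s=p^{-1}(1+s+\dots+s^{p-1})
\]
is central in $S$. The image of $s$ in $\pi_sS$ is trivial. By (S3), so is the image of $\St_K$. Thus $\pi_{s'}\pi_s=\pi_s$ for any other such element $s'$, and by symmetry $\pi_s=\pi_{s'}$. Such elements exist, as we see below. Let $S'=(1-\pi_s)S$. It remains to prove that $S'=0$, given that in $S'$
\begin{equation}\label{eq:norm}
 1+s+\dots+s^{p-1}=0\quad\text{for all admissible }s\in\St_K\text{ of order }p.
\end{equation}

\smallskip
\emph{The case $p\ge5$.}
Here $|K|\ge2(p-1)$. Place the matrix of multiplication by $\zeta_p$ on $\Z[\zeta_p]$, in the power basis, on two disjoint blocks of $K$. The two matrices generate a group $(\Z/p)^2$, which lifts to a subgroup $C\le\St_K$ by (S2). Every nontrivial element of $C$ is admissible. Adding \eqref{eq:norm} over the $p+1$ subgroups of order $p$ gives
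\[
 p+\sum_{s\in C}s=0.
\]
The sum over $C$ is a multiple of one of the sums \eqref{eq:norm}, so it vanishes. Hence $p=0$ in $S'$, and $S'=0$.

\smallskip
\emph{The case $p=3$.}
Put $v=(x_{34}x_{43}^{-1})^4$. Its matrix on the coordinates $3,4$ is $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$, and $v^3=1$ in $\St$ by (S2). Let $N$ be either $\langle x_{35},x_{45}\rangle$ or $\langle x_{53},x_{54}\rangle$. Then $N\cong\Z^2$, and $\St_{34}$ acts on $N$ by conjugation through $\SL_2(\Z)$.

For every $\tau\in N$, the element $\tau v$ is admissible of order $3$. By \eqref{eq:norm}, in $S'$ we have
\[
 \tau v+v^{-1}\tau^{-1}=-1=v+v^{-1}.
\]
Rearranging and multiplying by $v$ on the right gives
\[
 (\tau-1)v^{-1}=1-v^{-1}\tau^{-1}v.
\]
The right side commutes with every $\sigma\in N$. Therefore
\[
 (\tau-1)(v^{-1}\sigma v\sigma^{-1}-1)=0\qquad(\tau,\sigma\in N).
\]
The elements $v^{-1}\sigma v\sigma^{-1}$ form a subgroup of index $3$ in $N$, which contains a primitive vector. Conjugating by $\St_{34}$, we obtain $(\tau-1)(\sigma-1)=0$ for all $\tau\in N$ and all primitive $\sigma\in N$.

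Put $z_{ij}=x_{ij}-1\in S'$. In particular $z_{35}^2=0$, so inverting a generator only changes the sign of its $z_{ij}$. Using both choices of $N$ and (S2), we get
\[
 z_{ij}z_{kj}=0=z_{ji}z_{jk}\qquad(i,j,k\in\{3,4,5\},\ j\notin\{i,k\}).
\]
By \eqref{eq:lie}, $z_{54}=a-b$, where $a=z_{53}z_{34}$ and $b=z_{34}z_{53}$. Moreover,
\[
 z_{34}a=bz_{34}=z_{34}(z_{54}+z_{34}z_{53})=0,\qquad z_{43}a=0,\qquad bz_{43}=0.
\]
Hence $va=a$ and $bv=b$. By \eqref{eq:norm}, $3a=3b=0$, so $z_{54}=0$. By (S3), the image of $\St_K$ in $S'$ is trivial. Then \eqref{eq:norm} says $3=0$, so $S'=0$.
\end{proof}

\section{The Images of $x_{ij}$}\label{sec:frame}

In this section all indices are positive, and $z_{ij}=\rho(x_{ij})-1\in B$.

\begin{lemma}\label{lem:quad}
If $j\ne k$ and $i\ne l$, then $z_{ij}z_{kl}=0$.
\end{lemma}

\begin{proof}
Let $C\le\St$ be generated by the $x_{kl}$ with $k\ne4$ and $l\ne3$. It centralizes $x_{34}$. Therefore
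\[
 C_0=\{h\in C\mid z_{34}\rho(h)=z_{34}\}
\]
is a normal subgroup of $C$. By Proposition~\ref{prop:sep}, $c\in C_0$. Put $L=\{1,\dots,n\}\setminus\{3,4\}$. By (S3), $\St_L\le C_0$. For distinct $k,l\in L$ we have
\[
 x_{3l}=[x_{3k},x_{kl}],\qquad x_{k4}=[x_{kl},x_{l4}],\qquad x_{34}=[x_{3k},x_{k4}].
\]
Hence $C_0=C$. This proves the lemma for $(i,j)=(3,4)$. In particular $z_{34}^2=0$, and the general case follows from (S2).
\end{proof}

Thus the conclusion of \eqref{eq:lie} holds for all distinct $i,j,k$. Also $z_{ij}^*=\rho(x_{ij})^{-1}-1=-z_{ij}$. For distinct $i,j,k,l$, substituting \eqref{eq:lie} for $z_{kj}$ and for $z_{il}$ gives
\begin{equation}\label{eq:triple}
 z_{ik}z_{kj}=z_{ik}z_{kl}z_{lj}=z_{il}z_{lj}.
\end{equation}
So for $i\ne j$ we may define
\[
 f_{ij}=z_{ik}z_{kj},
\]
with any $k\notin\{i,j\}$. Then $f_{ij}^*=z_{kj}z_{ik}$, and hence
\begin{equation}\label{eq:z}
 z_{ij}=f_{ij}-f_{ij}^*.
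\end{equation}

Let $i\ne j$ and $k\ne l$. For suitable auxiliary indices $a,b$, the middle product in each of the following expressions vanishes by Lemma~\ref{lem:quad}:
\begin{align*}
 f_{ij}f_{kl}^*&=z_{ia}(z_{aj}z_{bl})z_{kb}=0&&(a\ne l,\ b\ne j),\\
 f_{ij}^*f_{kl}&=z_{aj}(z_{ia}z_{kb})z_{bl}=0&&(a\ne k,\ b\ne i),\\
 f_{ij}f_{kl}&=z_{ia}(z_{aj}z_{kb})z_{bl}=0&&(a\ne b,\text{ provided that }j\ne k).
\end{align*}
For distinct $i,j,l$, the first of these identities, \eqref{eq:z} and \eqref{eq:triple} give
\[
 f_{ij}f_{jl}=f_{ij}z_{jl}=f_{il}.
\]
Consequently $f_{ij}f_{ji}=f_{ik}f_{kj}f_{ji}=f_{ik}f_{ki}$ does not depend on $j\neq i$. Call it $f_{ii}$. Writing $f_{ii}=f_{ia}f_{ai}$ with $a$ different from the other indices involved, we obtain
\[
 f_{ij}f_{kl}=\delta_{jk}f_{il},\qquad f_{ij}f_{kl}^*=f_{kl}^*f_{ij}=0
\]
for all indices. Finally, $\gamma(\rho(x_{ij}))=(z_{ij},-z_{ij})$ lies in $\Theta$, and
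\[
 (z_{ij},-z_{ij})\cdot f_{ji}=(f_{ii},0),\qquad(z_{ij},-z_{ij})\cdot(-f_{ji}^*)=(f_{jj}^*,0).
\]
So $\mathbf f=(f_{ij})$ is a frame, and $\rho(x_{ij})=T'_{ij}(f_{ij})$ by \eqref{eq:z}. This proves Step~2. The frame is determined by $\rho$, since any frame with this property satisfies $f_{ij}=z_{ik}z_{kj}$.

\section{The Images of the Root Subgroups}\label{sec:roots}

If $j$ and $k$ have the same sign, then $T'_{kj}(f_{kj})$ lies in $\rho(\St)\le\tH$, and its class is the image of the class of $T_{kj}(e_{kj})$. Since $\U(B,\Theta)$ normalizes $\tH$, the inclusions \eqref{eq:gen} show that $E(\mathbf f)\le\tH$. The two groups now play symmetric roles.

\begin{lemma}\label{lem:transport}
Let $j\ne k$ have the same sign. Let $g\in\tG$ commute with $t(\St_L)$, where $|j|\in L$ and $|L|\ge3$. Then the image under $\varphi$ of the class of $[g,T_{kj}(e_{kj})]$ has a representative in $V'_j$.
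\end{lemma}

\begin{proof}
Let $g'\in\tH$ represent $\varphi(\bar g)$. It commutes with $\rho(\St_L)$ modulo $Z_H$, hence exactly. By \eqref{eq:span}, it commutes with $f_j$ and $f_{-j}$, so it normalizes $Q'_j$. Since $T'_{kj}(f_{kj})^{\pm1}\in1+Q'_j$, we get
\[
 [g',T'_{kj}(f_{kj})]\in1+Q'_j.
\]
This commutator also lies in $[\tH,\tH]\le\U(B,\Theta)$.
\end{proof}

Let $i\ne\pm j$, and choose $k$ as in \eqref{eq:gen}. The group $X_{ik}$ commutes with $t(\St_L)$ for
\[
 L=\{1,\dots,n\}\setminus\{|i|,|k|\}.
\]
This set contains $|j|$ and has at least three elements. By \eqref{eq:gen} and Lemma~\ref{lem:transport}, the image of each element of $X_{ij}$ has a representative in $V'_j$. Since $X_{ij}=X_{-j,-i}$, it also has one in $V'_{-i}$. By Lemma~\ref{lem:V}(3), the two representatives coincide. By Lemma~\ref{lem:V}(1), they lie in $X'_{ij}$.

Next, $X_k$ commutes with $t(\St_L)$ for $L=\{1,\dots,n\}\setminus\{|k|\}$. By \eqref{eq:gen}, Lemma~\ref{lem:transport} and the preceding paragraph, the image of each element of $X_j$ has a representative in $V'_j$. This representative commutes with $\rho(\St_L)$ for $L=\{1,\dots,n\}\setminus\{|j|\}$, first modulo $Z_H$ and then exactly. By \eqref{eq:span} and Lemma~\ref{lem:V}(2), it lies in $X'_j$.

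The same arguments apply to $\varphi^{-1}$. By Lemma~\ref{lem:V}(3), the root subgroups embed in $G$ and in $H$. We therefore obtain unique group isomorphisms
\[
 \psi_{ij}\colon A_{ij}\to B_{ij}\quad(i\ne\pm j),\qquad\omega_j\colon\Delta_j\to\Theta_j
\]
that describe $\varphi$ on the root subgroups. This proves Step~3.

\section{Recovery of the Ring Isomorphism}\label{sec:ring}

\subsection{The ring $eAe$}
Both sides of each relation \eqref{R1}--\eqref{R3} lie in a single group $V_l$. By Lemma~\ref{lem:V}(3), applying $\varphi$ to these relations yields exact identities in $B$. In particular,
\[
 \psi_{ik}(ab)=\psi_{ij}(a)\psi_{jk}(b)\qquad(|i|,|j|,|k|\text{ distinct}).
\]
We also have $\psi_{-j,-i}(a^*)=\psi_{ij}(a)^*$, and $\psi_{ij}(e_{ij})=f_{ij}$ when $i$ and $j$ have the same sign.

The elements $e_{pq}+e_{-p,-q}$, $1\le p,q\le n$, form a complete system of matrix units in $eAe$. So $eAe=M_n(D)$ for a ring $D$, and likewise $fBf=M_n(D')$. For $p\ne q$, the four maps $\psi_{\pm p,\pm q}$ together give an additive bijection $\chi_{pq}\colon D\to D'$ on the $(p,q)$-entry. These maps satisfy
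\[
 \chi_{pq}(1)=1,\qquad\chi_{pr}(ab)=\chi_{pq}(a)\chi_{qr}(b)\qquad(p,q,r\text{ distinct}).
\]
Taking $a=1$ or $b=1$ shows that all the $\chi_{pq}$ coincide. Their common value is a ring isomorphism. Applied entrywise, it gives a ring isomorphism $\psi\colon eAe\to fBf$ that extends every $\psi_{ij}$. The off-diagonal entries generate the ring, so $\psi$ is the only such extension and it commutes with $*$.

\subsection{The groups $\Delta_j$}
Apply $\varphi$ to \eqref{R3}. Comparing the components in $B_{-k,j}$, with $a=e_{kj}$, gives $y'=\psi(y)$. For general $a$, the first factors on the right then agree, and so do the second ones. Since $(xa,a^*y^*a)=(\ominus(x,y))\cdot(-a)$, this is the third identity in \eqref{eq:comp} for $j\ne\pm k$. Relation \eqref{R2} gives the second identity for $j\ne\pm k$.

Now let $j=\pm k$, and choose $l\neq k$ of the same sign as $k$. The third identity follows by writing $a=(ae_{kl})e_{lk}$. The second follows by applying the case already proved to $(x_1,y_1)\cdot e_{kl}$ and multiplying by $f_{lk}$ on the right. This proves Step~4 and completes the proof of Theorem~\ref{MT1}. \qed

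\subsection{Proof of Theorem~\ref{MT2}}
Put
\[
 M=e_0Ae,\qquad N=M^*,\qquad M'=f_0Bf,\qquad N'=M'^*.
\]
Choose $(1,h)\in\Delta$ and $(1,h')\in\Theta$. Every $x\in A_{0j}$ is the first coordinate of $(1,h)\cdot x\in\Delta_j$, and similarly in $B$. So \eqref{eq:comp} shows, for $(x,y)\in\Delta_j$, that
\begin{equation}\label{eq:rad}
 Nx=0\iff N'x'=0.
\end{equation}
Since $\mathbf e$ is full, we can write $e_0=\sum_ra_rb_r$ with $a_r\in M$ and $b_r\in N$. Hence $Nx=0$ implies $x=0$ for $x\in M$.

The same implication holds in $B$. Suppose that $x'\in B_{0j}$ and $N'x'=0$. Then $x'^*h'x'=0$, so $(x',0)\in\Theta_j$. Its preimage $(x,y)$ under $\omega_j$ satisfies $\psi(y)=0$, and $Nx=0$ by \eqref{eq:rad}. Thus $(x,y)=(0,0)$, and so $x'=0$.

It follows that $x=0$ if and only if $x'=0$. So the maps $x\mapsto x'$ define an additive bijection $\psi\colon M\to M'$. Put $\psi(w)=\psi(w^*)^*$ for $w\in N$. By \eqref{eq:comp}, $\psi$ respects the products
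\[
 M\times eAe\to M,\qquad eAe\times N\to N,\qquad N\times M\to eAe.
\]
For $d\in A_{00}$, define $\psi(d)=\sum_r\psi(da_r)\psi(b_r)$. Then, for $x\in M$ and $w\in N$,
\[
 \psi(d)\psi(x)=\psi(dx),\qquad\psi(xw)=\psi(x)\psi(w).
\]
Since $A_{00}=MN$, the resulting additive map $\psi\colon A\to B$ is multiplicative and commutes with $*$. It is injective: if $d\in A_{00}$ and $\psi(d)=0$, then $dM=0$, and so $d=de_0=0$. Its image is
\[
 fBf+M'+N'+M'N'=BfB.
\]
This ideal has an identity element $o=\psi(1)$. Hence $o$ is a central self-adjoint idempotent and $BfB=oB$. The formula for $\varphi$ holds on root elements, hence on $E(\mathbf e)$.

We now compare the form parameters. We claim that, for a full frame, $\Delta$ is generated by $\Delta_{\min}$ and the elements $\xi\cdot a$, where $a\in A$ and either $\xi\in\Delta_j$ or $\xi=(e_j,0)$. Indeed, $1$ is a sum of elements of the sets $Ae_jA$. By \eqref{eq:add}, it suffices to consider $(x,y)\in\Delta$ with $x\in Ae_j$ and $y\in A_{-j,j}$. Subtracting the elements $(e_i,0)\cdot x$ from it leaves an element of $\Delta_j$. This proves the claim.

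The claim also applies to $(oB,\Theta\cdot o)$, in which $\mathbf f$ is full. The map $\psi\times\psi$ restricts to $\omega_j$ on $\Delta_j$, so it matches the two generating sets. Thus it maps $\Delta$ onto $\Theta\cdot o$. This proves (1).

For (2), first note that $E(\mathbf e)$ generates $A$ as a ring. Indeed, by \eqref{eq:span} the ring it generates contains every $e_r$. It then contains the $A_{ij}$ with $i\ne\pm j$, as well as $M$ and $N$, and these generate $A$.

Let $\mathbf f''$ be a full frame of rank at least $2$ in $(B,\Theta)$, with root elements $T''_{ij}$ in $\tH$. Put
\[
 g_1=T''_{12}\bigl((1-o)f''_{12}\bigr),\qquad g_2=T''_{21}\bigl((1-o)f''_{21}\bigr).
\]
The element $g_1$ commutes with $E(\mathbf f)$. So a representative of $\varphi^{-1}(\bar g_1)$ commutes with the perfect group $E(\mathbf e)$, and is therefore central in $A$. Thus $\bar g_1$ is central in $H$, and $[g_1,g_2]$ is central in $B$. But
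\[
 f''_1[g_1,g_2]f''_2=-(1-o)f''_{12}.
\]
Hence $(1-o)f''_{12}=0$, and fullness gives $o=1$.

Finally, let $g\in\tG$ normalize $E(\mathbf e)$, and let $g'$ represent $\varphi(\bar g)$. Then $\psi(g)^{-1}g'$ commutes with $E(\mathbf f)$ modulo $Z_H$, hence exactly. Since $E(\mathbf f)$ generates $B$, this element is central. \qed

\subsection{Proof of Theorem~\ref{MT3}}
By Subsection~\ref{sub:ex}, both odd form rings are even, and they have full frames of ranks $n$ and $2$. The ring $\End_{R'}(P')$ inherits $(\mathrm I_n)$ from $R'$. So Theorem~\ref{MT2} gives the isomorphism in (1). It is unique because the elementary subgroup is perfect and generates $\End_R(P)$. Conversely, an isomorphism of odd form rings restricts to an isomorphism of their unitary groups. This proves the first assertion of (2).

The group $\U(A,\Delta)$ is definable in $(A,\Delta)$. So elementarily equivalent odd form rings have elementarily equivalent unitary groups, and forming $\U$ commutes with ultrapowers. If the two groups are elementarily equivalent, they have isomorphic ultrapowers by the Keisler--Shelah theorem~\cite{Sh}. Evenness, fullness of a frame and condition $(\mathrm I_n)$ all pass to ultrapowers. By Theorem~\ref{MT2}, the corresponding ultrapowers of the odd form rings are isomorphic. Hence the odd form rings are elementarily equivalent. \qed

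\end{document}
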